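\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vc}{\vec c}
\newcommand{\ve}{\vec e}
\newcommand{\vs}{\vec s}
\newcommand{\vx}{\vec x}
\newcommand{\vy}{\vec y}
\newcommand{\vell}{\vec\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DDD}{\mathsf{D}}
\newcommand{\sCM}{\underline{\mathsf{CM}}^{\LL}R}
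\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\gldim}{gl.dim}

\begin{document}

\title[Tilting objects from the residue field]{Tilting objects from the residue field of a Brieskorn-Pham singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\makeatletter \@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification} \makeatother
\subjclass[2020]{16G50, 16E40, 18G80}
\keywords{Brieskorn-Pham singularity, Cohen-Macaulay module, tilting object, matrix factorization, Auslander bundle}

\begin{abstract}
We prove that the graded singularity category of a Brieskorn-Pham singularity has a full strong exceptional sequence of degree shifts of the residue field if and only if some weight equals two. This completely answers a question of Weng, which extends one of Kussin, Lenzing and Meltzer.

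More generally, for each summand of the tilting cuboid and each group of degree shifts and suspensions, we decide whether a tilting object can be built from the corresponding orbit. We also give a sharp lower bound for the global dimension of the endomorphism algebra of a tilting object built from the residue field.
\end{abstract}

\maketitle

\section{Introduction}

Let $\kk$ be an algebraically closed field of any characteristic. The \emph{Brieskorn-Pham} (\emph{BP}) \emph{singularity} with \emph{weights} $p_1,\dots,p_n\ge 2$ is the hypersurface ring
$$R:=\kk[X_1,\dots,X_n]/(X_1^{p_1}+\dots+X_n^{p_n}).$$
Setting $\deg X_i=\vx_i$ grades it by the abelian group $\LL$ with generators $\vx_1,\dots,\vx_n,\vc$ and relations $p_i\vx_i=\vc$. The stable category $\sCM$ of $\LL$-graded Cohen-Macaulay modules is equivalent to the graded singularity category of $R$ \cite{Bu,O}. It occurs in homological mirror symmetry \cite{FU} and in the theory of Geigle-Lenzing complete intersections \cite{HIMO}. For $n=3$ it is the stable category of vector bundles on a weighted projective line \cite{KLM}; for $n=4$ see \cite{CRW}.

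Write $\rho(M)$ for the object of $\sCM$ defined by a graded module $M$. For $\vell=\sum_i\ell_i\vx_i$ with $1\le \ell_i\le p_i-1$, put
$$U^{\vell}:=\rho\big(R/(X_1^{\ell_1},\dots,X_n^{\ell_n})\big).$$
The sum of all $U^{\vell}$ is a tilting object, the \emph{tilting cuboid} \cite{KLM,FU,HIMO}. Using ladders of recollements, Weng \cite[Theorem 1.2]{W} placed it in a family of \emph{extended tilting $n$-cuboids}. One member of this family involves only the residue field:
\begin{equation}\label{cuboid}
\bigoplus_{0\le \lambda_i\le p_i-2}\rho(\kk)(\lambda_1\vx_1+\dots+\lambda_n\vx_n)[-\lambda_1-\dots-\lambda_n].
\end{equation}
He asked whether the suspensions can be avoided.

\begin{question}[{\cite[Question 1.3]{W}}]\label{question}
Can one choose a full strong exceptional sequence of $\sCM$ among the objects $\rho(\kk)(\vx)$ with $\vx\in\LL$?
\end{question}

For type $(2,a,b)$ this is the question of Kussin, Lenzing and Meltzer on tilting objects consisting of Auslander bundles \cite[Remark 6.10]{KLM}. The answer is positive for type $(2,3,b)$ \cite{KLM,KLM2}, for type $(2,a,b)$ by Dong and Ruan \cite{DR} (see also \cite{DZ}), and for type $(2,p_2,\dots,p_n)$ by Weng \cite{W}, as a consequence of \eqref{cuboid}. All these results assume a weight equal to two. Our first theorem settles the remaining weight types.

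\begin{theorem}[Corollary \ref{answer}]\label{Thm A}
Question \ref{question} has a positive answer if and only if some weight equals $2$. If all weights are at least $3$, then no direct sum of degree shifts of $\rho(\kk)$ is a tilting object.
\end{theorem}

In fact we determine exactly which suspensions are needed, and we may replace $\rho(\kk)$ by any $U^{\vell}$. Since $[2]\simeq(\vc)$, the degree shifts and the suspension act on objects through the group
$$\Gamma:=(\LL\oplus\Z\ve)/(\vc-2\ve),\qquad E(\vx+m\ve):=E(\vx)[m].$$
Put $\vy_i:=\ve-\vx_i$, and let $\Gamma^0$ be the subgroup generated by those $\vy_i$ with $p_i=2$.

\begin{theorem}[Theorem \ref{orbit theorem}]\label{Thm B}
Let $G$ be a subgroup of $\Gamma$. Some direct sum of objects $U^{\vell}(\gamma)$ with $\gamma\in G$ is tilting if and only if
$$\ell_i\in\{1,p_i-1\}\quad\text{and}\quad \vy_i\in G+\Gamma^0\qquad\text{for all }i.$$
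\end{theorem}

Thus, when all weights are at least $3$, the object \eqref{cuboid} uses the smallest possible group of shifts. Both theorems rest on the following description of an arbitrary tilting object built from the residue field. For $g\in\Z^n$ we write $\vy(g):=\sum_i g_i\vy_i$ and $K_g:=\rho(\kk)(\vy(g))$.

\begin{theorem}[Proposition \ref{lift}, Theorem \ref{shape}]\label{Thm C}
Assume that all weights are at least $3$. Let $T$ be a basic tilting object whose indecomposable summands have the form $\rho(\kk)(\vx)[m]$.
\begin{itemize}
\item[(a)] Up to a shift, $T\simeq\bigoplus_{g\in\Sigma}K_g$ for a set $\Sigma\subset\Z^n$ such that, for $g,h\in\Sigma$, there is a nonzero morphism $K_g\to K_h$ if and only if $h-g\in\{0,1\}^n$.
\item[(b)] For each nonempty $I\subset\{1,\dots,n\}$ there are $g,h\in\Sigma$ such that $h-g$ lies in $\{0,1\}^n$ and has exactly one nonzero coordinate in $I$. In particular, $T$ has two summands of the form $E$ and $E(\vx_i)[-1]$.
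\item[(c)] $\gldim\End(T)\ge\sum_{i}(p_i-2)$, and equality holds for \eqref{cuboid}.
\end{itemize}
\end{theorem}

The proof studies multiplication by $X_1\cdots X_n$ as a morphism of dg bimodules. This morphism is nonzero. Its target corresponds to the inverse Serre functor shifted by $[n]$, so over a tilting object it has no cohomology below degree $-n$. If (b) failed, the morphism would factor through a bimodule with cohomology only below degree $-n$. Related ideas appear in the work of Ballard, Favero and Katzarkov \cite{BFK}, who use the action of the Jacobian ring to bound generation times, and of Ballard and Favero \cite{BF}, who express the generation time of a tilting object through the inverse Serre functor. The condition on $\vell$ in Theorem \ref{Thm B} comes from a rank argument of the kind used in \cite{CFGLS,Bl} for the Sperner capacity of the cyclic triangle.

The paper is organized as follows. Section \ref{sec: prelim} sets up graded matrix factorizations and computes the morphisms between shifts of $U^{\vell}$. Section \ref{sec: bimodules} treats monomials as morphisms of bimodules. Theorem \ref{Thm C} is proved in Section \ref{sec: shape}, and Theorems \ref{Thm A} and \ref{Thm B} in Section \ref{sec: orbits}. Section \ref{sec: examples} contains an application to Auslander bundles and two examples.

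\section{Brieskorn-Pham singularities and matrix factorizations}\label{sec: prelim}

In this section we fix notation and collect the basic computations. Modules are right modules, and $D:=\Hom_\kk(-,\kk)$. We write $\cT:=\sCM$, $K:=\rho(\kk)$ and $\vs:=\sum_i\vx_i$. The unit vectors of $\Z^n$ are $\one_1,\dots,\one_n$, and their sum is $\one$. We order $\Z^n$ componentwise and put $|g|:=\sum_ig_i$.

The subgroup $\LL$ has index two in $\Gamma$, and $\vy_i\notin\LL$. We shall use repeatedly that $\ve$ has infinite order and that
\begin{equation}\label{Gamma}
\Gamma/\Z\ve=\bigoplus_{i=1}^n(\Z/p_i\Z)\,\vx_i,\qquad p_i\vy_i=(p_i-2)\ve .
\end{equation}

\subsection{Tilting objects}
An object $T$ of the Krull-Schmidt category $\cT$ is \emph{tilting} if $\Hom(T,T[m])=0$ for $m\ne0$ and $T$ \emph{generates} $\cT$, that is, lies in no proper thick subcategory. In this case $\RHom(T,-)$ identifies $\cT$ with the perfect derived category of $\End(T)$ \cite{Ke}. A \emph{full strong exceptional sequence} is a sequence $(E_1,\dots,E_\mu)$ whose sum is tilting and which satisfies $\End(E_t)=\kk$ and $\Hom(E_s,E_t)=0$ for $s>t$.

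\begin{theorem}[{\cite{FU}, \cite[Theorem 4.76]{HIMO}}]\label{tilting cuboid}
The sum of all $U^{\vell}$ is a tilting object of $\cT$. Its endomorphism algebra is $\bigotimes_{i=1}^n\kk\vec{\mathbb A}_{p_i-1}$, where $\vec{\mathbb A}_m$ is the linearly oriented quiver with $m$ vertices.
\end{theorem}

\begin{corollary}\label{basic facts}
\begin{itemize}
\item[(a)] The objects $K(\vx)$, $\vx\in\LL$, generate $\cT$.
\item[(b)] A basic tilting object $T$ has $\mu:=\prod_i(p_i-1)$ indecomposable summands, and $A=\End(T)$ satisfies $\HH^0(A)=\kk$ and $\HH^1(A)=0$.
\end{itemize}
\end{corollary}
\begin{proof}
Each $U^{\vell}$ comes from a module of finite length, which gives (a). The Grothendieck group and Hochschild cohomology are derived invariants \cite{Ri}. The path algebra of a tree has Hochschild cohomology $\kk$, in degree zero \cite{Ha}. So (b) follows from the K\"unneth formula.
\end{proof}

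\subsection{Matrix factorizations}
Let $P:=\kk[X_1,\dots,X_n]$. A \emph{matrix factorization} is a finitely generated free $\Gamma$-graded $P$-module $E$ with a $P$-linear endomorphism $d$ of degree $\ve$ such that $d^2=\sum_iX_i^{p_i}$. A homogeneous element is \emph{even} if its degree lies in $\LL$, and \emph{odd} otherwise. Splitting $E$ by parity gives the usual description of an $\LL$-graded matrix factorization by two matrices. These objects form a dg category $\cM$, with
$$\cM(E,F)^m:=\Hom_P(E,F)_{m\ve},\qquad \partial f:=df-(-1)^mfd .$$
For $\vx\in\LL$, the object $E(\vx)$ is obtained by regrading. The object $E[1]$ is obtained by regrading by $\ve$ and changing the sign of $d$. We identify $H^0\cM$ with $\cT$ by the graded form of Eisenbud's equivalence \cite{E,O}.

Let $\cM_i$ be the dg category defined in the same way for the single weight $p_i$. It is graded by the subgroup $\Gamma_i$ of $\Gamma$ generated by $\vx_i$ and $\ve$. The tensor product over $\kk$, with the usual sign rule (see \cite{Y}), gives a dg functor
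\begin{equation}\label{Kunneth}
\boxtimes:\cM_1\otimes\dots\otimes\cM_n\longrightarrow\cM .
\end{equation}
It commutes with degree shifts and, up to isomorphism, with suspensions. It is bijective on morphism complexes. Indeed, $\Hom_P$ between two products is the tensor product of the one-variable spaces of homomorphisms, and by \eqref{Gamma} a sum of elements $\gamma_i\in\Gamma_i$ lies in $\Z\ve$ only if every $\gamma_i$ does. The same applies to any other partition of the variables.

For $1\le\ell\le p_i-1$, let $F_i^\ell\in\cM_i$ have a basis $u,v$ with
$$\deg u=0,\qquad \deg v=\ell\vx_i-\ve,\qquad du=X_i^{p_i-\ell}v,\qquad dv=X_i^{\ell}u .$$
Interchanging $u$ and $v$, with a sign, gives
\begin{equation}\label{swap}
F_i^{p_i-\ell}\simeq F_i^{\ell}(\ell\vx_i-\ve).
\end{equation}
The Koszul factorization $F_1^{\ell_1}\boxtimes\dots\boxtimes F_n^{\ell_n}$ represents $U^{\vell}$; see \cite[Section 7]{E} or \cite[Section 2.3]{Dy}. (Other conventions change this by a fixed shift, which affects none of our statements.) In particular, \eqref{swap} shows that
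\begin{equation}\label{stabilizer}
K(\gamma)\simeq K\quad\text{for all }\gamma\in\Gamma^0 .
\end{equation}

\subsection{Morphisms between shifts}

\begin{lemma}\label{Hom}
Put $q_i:=\min\{\ell_i,p_i-\ell_i\}$ and
$$\Omega_i:=\{j\vx_i\mid 0\le j<q_i\}\cup\{\ve-j\vx_i\mid 1\le j\le q_i\}.$$
Then $\Hom(U^{\vell}(\gamma),U^{\vell}(\gamma'))$ is $\kk$ if $\gamma'-\gamma\in\Omega_1+\dots+\Omega_n$, and is zero otherwise. In particular,
\begin{equation}\label{Hom K}
\Hom(K(\gamma),K(\gamma'))=
\begin{cases}
\kk&\text{if }\gamma'-\gamma=\vy(\epsilon)\text{ for some }\epsilon\in\{0,1\}^n,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
and $\epsilon$ is determined by $\gamma'-\gamma$.
\end{lemma}
\begin{proof}
Consider one variable and drop the index. The space $\Hom(F^\ell,F^\ell(\gamma))$ is the degree $\gamma$ part of the cohomology of $\End_{\kk[X]}(F^\ell)$ under the supercommutator with $d$. The even cycles are the scalars $\kk[X]$, and the even boundaries form the ideal $(X^\ell,X^{p-\ell})=(X^q)$. The odd cycles are the multiples of the map
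$$\xi:\quad u\mapsto X^{p-\ell-q}v,\qquad v\mapsto-X^{\ell-q}u$$
of degree $\ve-q\vx$, and the odd boundaries are the multiples of $X^q\xi$. So the cohomology has a basis with one element in each degree of $\Omega$. These degrees are distinct modulo $\Z\ve$, since $2q\le p$. The general case follows from \eqref{Kunneth} and \eqref{Gamma}.
\end{proof}

We need Kn\"orrer periodicity \cite{Kn} in the following explicit form.

\begin{lemma}\label{Knorrer}
Suppose that $p_i=2$ for all $i>n'$, where $n'\ge1$. Let $\cT'$, $\Gamma'\subset\Gamma$ and $K'$ belong to the weights $p_1,\dots,p_{n'}$. Then $\Gamma=\Gamma'+\Gamma^0$, and there is a triangle equivalence $\cT'\to\cT$ sending $K'(\gamma)$ to $K(\gamma)$ for all $\gamma\in\Gamma'$.
\end{lemma}
\begin{proof}
The first claim is clear. The functor $-\boxtimes F^1_{n'+1}\boxtimes\dots\boxtimes F^1_n$ is fully faithful, since $\cM_i(F_i^1,F_i^1)$ has cohomology $\kk$. Its essential image is thick and contains every $K(\gamma)$ by \eqref{stabilizer}. Now apply Corollary \ref{basic facts}(a).
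\end{proof}

Up to a shift, the next object is \eqref{cuboid}. The result is due to Weng, and we include a short proof.

\begin{proposition}[{\cite[Corollary 5.11]{W}}]\label{box}
The objects $K_g$ with $0\le g_i\le p_i-2$, ordered by increasing $|g|$, form a full strong exceptional sequence. The endomorphism algebra of their sum is $\bigotimes_i(\kk\vec{\mathbb A}_{p_i-1}/\mathrm{rad}^2)$, of global dimension $\sum_i(p_i-2)$.
\end{proposition}
\begin{proof}
Let $g,h$ be in the given range, and suppose $\Hom(K_g,K_h[m])\ne0$. Then $\vy(h-g-\epsilon)+m\ve=0$ for some $\epsilon\in\{0,1\}^n$. By \eqref{Gamma}, $p_i$ divides $h_i-g_i-\epsilon_i$, which has absolute value less than $p_i$. Hence $h-g=\epsilon$ and $m=0$. Together with \eqref{Kunneth}, this gives everything except generation.

The elements $X_j$ with $j\ne i$ form an $R$-regular sequence. So the quotient $\kk[X_i]/(X_i^{p_i})$ has finite projective dimension, and $\rho$ sends it to zero. Its composition series shows the following, for every $g\in\Z^n$:
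\begin{equation}\label{line}
\begin{gathered}
\text{a thick subcategory containing all but one of the objects}\\
K_{g+a\one_i}\ (0\le a<p_i)\text{ contains all of them.}
\end{gathered}
\end{equation}
Up to suspension, $K_g$ depends only on the residues of the $g_i$ modulo $p_i$, and every $K(\gamma)$ is some $K_g$. Applying \eqref{line} in each direction in turn, we obtain all $K(\gamma)$.
\end{proof}

\section{Monomials as morphisms of bimodules}\label{sec: bimodules}

In this section we prove a non-vanishing result and a factorization result for multiplication by monomials.

A dg bimodule $N$ over a dg category $\cA$ consists of complexes $N(a,b)$, contravariant in $a$ and covariant in $b$. We write $\DDD(\cA^e)$ for the derived category of dg bimodules and use two standard facts; see \cite{Ke}.
\begin{itemize}
\item[(D1)] Let $\cA\to\cM$ be a dg functor which is a quasi-isomorphism on all morphism complexes and whose image generates $\cT$. Then restriction is an equivalence $\DDD(\cM^e)\to\DDD(\cA^e)$.
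\item[(D2)] Let $\cA$ be concentrated in non-positive degrees. Then the usual truncations $\tau_{<m}$ define a $t$-structure on $\DDD(\cA^e)$. In particular, every morphism from a bimodule with cohomology in degrees $<m$ to one with cohomology in degrees $\ge m$ is zero.
\end{itemize}

\subsection{Non-vanishing}
For $\vx\in\LL$, let $M_{\vx}$ be the $\cM$-bimodule given by $M_{\vx}(E,F):=\cM(E,F(\vx))$. Multiplication by a monomial of degree $\vx$ is a morphism of dg bimodules $\cM\to M_{\vx}$.

\begin{proposition}\label{nonvanishing}
Let $0\le j_i\le p_i-2$ for all $i$, and put $\vx=\sum_ij_i\vx_i$. Then $X_1^{j_1}\cdots X_n^{j_n}:\cM\to M_{\vx}$ is nonzero in $\DDD(\cM^e)$.
\end{proposition}
\begin{proof}
Let $\cB_i$ be the $\kk$-linear path category of the quiver $1\leftarrow2\leftarrow\dots\leftarrow p_i-1$. Define a dg functor $\cB_i\to\cM_i$ by sending $\ell$ to $F_i^\ell$ and the arrows to the closed maps
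$$\pi:F_i^{\ell+1}\to F_i^\ell,\qquad u\mapsto u,\quad v\mapsto X_iv .$$
Put $L_i(\ell,\ell'):=\cM_i(F_i^\ell,F_i^{\ell'}(j_i\vx_i))$. Multiplication by $X_i^{j_i}$ gives a morphism of $\cB_i$-bimodules $\theta_i:\cB_i\to L_i$.

\emph{Step 1}: We show that $\theta_i\ne0$ in $\DDD(\cB_i^e)$. Drop the index $i$. By the standard bimodule resolution of a path category, $\RHom_{\cB^e}(\cB,L)$ is the total complex of
$$\bigoplus_{\ell=1}^{p-1}L(\ell,\ell)\longrightarrow\bigoplus_{\ell=1}^{p-2}L(\ell+1,\ell),\qquad (f_\ell)\longmapsto(\pi f_{\ell+1}-f_\ell\pi),$$
and $\theta$ is the class of the family $(X^j\,\mathrm{id})_\ell$. Suppose that this is a coboundary. Then there are $h_\ell\in L(\ell,\ell)^{-1}$ such that $dh_\ell+h_\ell d=X^j$ and $\pi h_{\ell+1}-h_\ell\pi\in\partial L(\ell+1,\ell)^{-2}$.

An element of $L(\ell+1,\ell)^{-2}$ has degree $(j-p)\vx$. It would send $u$ to a multiple of $X^{j-p}u$, and $v$ to a multiple of $X^{j-p+1}v$. Both exponents are negative, so this space is zero. Hence $\pi h_{\ell+1}=h_\ell\pi$. Again for degree reasons,
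$$h_\ell u=\alpha_\ell X^{j-\ell}v,\qquad h_\ell v=\beta_\ell X^{j+\ell-p}u,$$
where $\alpha_\ell,\beta_\ell\in\kk$ are taken to be zero when the exponent is negative. The two equations give $\alpha_\ell+\beta_\ell=1$ and $\alpha_{\ell+1}=\alpha_\ell$. But $j\le p-2$ forces $\beta_1=0$ and $\alpha_{p-1}=0$. Thus $1=\alpha_1=\alpha_{p-1}=0$, a contradiction.

\emph{Step 2}: Restrict along $\cB:=\bigotimes_i\cB_i\to\cM$. By \eqref{Kunneth}, $M_{\vx}$ restricts to $\bigotimes_iL_i$, and the composite $\cB\to\cM\to M_{\vx}$ is $\bigotimes_i\theta_i$. Tensoring the finite bimodule resolutions gives
$$\RHom_{\cB^e}\Big(\cB,\bigotimes_iL_i\Big)\simeq\bigotimes_i\RHom_{\cB_i^e}(\cB_i,L_i).$$
So $\bigotimes_i\theta_i\ne0$ by Step 1, and the assertion follows.
\end{proof}

\subsection{Directed subcategories}\label{directed}
In this subsection all weights are at least $3$. For $a\in\Z$ put $K_{i,a}:=F_i^1(a\vy_i)\in\cM_i$. We use $K_{1,g_1}\boxtimes\dots\boxtimes K_{n,g_n}$ as the representative of $K_g$ in $\cM$. By \eqref{Hom K} and \eqref{Gamma}, the space $H^m\cM_i(K_{i,a},K_{i,b}(j\vx_i))$ is $\kk$ if
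\begin{equation}\label{one variable}
b-a=j+\epsilon+\lambda p_i\quad\text{and}\quad m=-j-\lambda(p_i-2)
\end{equation}
for some $\epsilon\in\{0,1\}$ and $\lambda\in\Z$. Otherwise it is zero.

Fix a finite interval $Q\subset\Z$. Let $\cD_i$ be the dg category with object set $Q$ and
$$\cD_i(a,b):=\begin{cases}
\tau_{\le0}\,\cM_i(K_{i,a},K_{i,b})&\text{if }a<b,\\
\kk\cdot\mathrm{id}&\text{if }a=b,\\
0&\text{if }a>b.
\end{cases}$$
For $0\le j\le p_i-2$, define a dg $\cD_i$-bimodule $N_i^j$ by
$$N_i^j(a,b):=\begin{cases}
\cM_i(K_{i,a},K_{i,b}(j\vx_i))&\text{if }a\le b,\\
0&\text{if }a>b.
\end{cases}$$
Multiplication by $X_i^j$ is a morphism of bimodules $\cD_i\to N_i^j$.

\begin{lemma}\label{degrees}
Let $a\le b$ be elements of $Q$.
\begin{itemize}
\item[(a)] The inclusion $\cD_i(a,b)\subset\cM_i(K_{i,a},K_{i,b})$ is a quasi-isomorphism. Both complexes have cohomology $\kk$, in degree zero, if $b-a\le1$. They are acyclic if $b-a=2$.
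\item[(b)] The cohomology of $N_i^j$ lies in degrees $\le-j$.
\item[(c)] $H^{-1}N_i^1(a,b)$ is $\kk$ if $b-a\in\{1,2\}$, and is zero otherwise. If $b-a=1$, it is spanned by an isomorphism $K_{i,a}\to K_{i,b}(\vx_i)[-1]$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $b-a\ge0$ and $j+\epsilon<p_i$, we have $\lambda\ge0$ in \eqref{one variable}. The statements on cohomology follow, using $p_i\ge3$. The last one holds because $\vy_i+\vx_i-\ve=0$.
\end{proof}

Let $1\le r\le n$. The dg category $\cD_1\otimes\dots\otimes\cD_r$ has object set $Q^r$. Let $\cC$ be obtained from it by replacing the morphism complex from $c$ to $c+\one_i$ by zero, for all $c$ and $i$. No object lies strictly between $c$ and $c+\one_i$, so $\cC$ is a dg subcategory. Let $N$ be the restriction of $N_1^1\otimes\dots\otimes N_r^1$ to $\cC$. Its cohomology lies in degrees $\le-r$. The key point is that over $\cC$ one gains a further degree.

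\begin{proposition}\label{key}
The morphism $X_1\cdots X_r:\cC\to N$ factors in $\DDD(\cC^e)$ through $\tau_{<-r}N\to N$.
\end{proposition}
\begin{proof}
Put $\overline N:=H^{-r}N$. In view of the triangle $\tau_{<-r}N\to N\to\overline N[r]\to$, it suffices to prove that $\Hom_{\DDD(\cC^e)}(\cC,\overline N[r])=0$. By Lemma \ref{degrees}(c), $\overline N(c,b)$ is $\kk$ if $b-c\in\{1,2\}^r$, and is zero otherwise.

\emph{Step 1}: We pass to one-sided modules. Let $S_b$ be the one-dimensional $\cC$-module supported at $b$. Refine the order on $Q^r$ to a total order, and filter $\overline N$ by its second variable. The subquotients are the bimodules $\Hom_\kk(S_b,\overline N(-,b))$ with $b\in Q^r$. Fix $b$ and put $Y:=\overline N(-,b)$. Since
$$\RHom_{\cC^e}(\cC,\Hom_\kk(S_b,Y))\simeq\RHom_{\cC}(S_b,Y),$$
it remains to show that $H^r\RHom_\cC(S_b,Y)=0$.

\emph{Step 2}: We pass to an ordinary category. The normalized bar resolution builds $\RHom_\cC(S_b,Y)$ from the complexes
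$$\Hom_\kk\big(\cC(c_{s-1},c_s)\otimes\dots\otimes\cC(c_0,c_1),\,Y(c_0)\big),\qquad c_0<c_1<\dots<c_s=b .$$
Put $a:=b-2\cdot\one\in\Z^r$. If $Y(c_0)\ne0$, then $c_0\ge a$. So we may replace $\cC$ by its full subcategory on the objects $c$ with $a\le c\le b$. By Lemma \ref{degrees}(a), this subcategory has cohomology only in degree zero. It is therefore quasi-isomorphic to its cohomology category $C$, and we must show that $\Ext^r_C(S_b,Y)=0$.

\emph{Step 3}: If $c\ne c'$ and $C(c,c')\ne0$, then $c'-c\in\{0,1\}^r$, and $|c'-c|\ge2$ by the definition of $\cC$. Hence a chain of $r$ nonzero morphisms between successive distinct objects raises $|c|$ by at least $2r=|b-a|$. By the bar resolution,
\begin{equation}\label{Ext}
\Ext^r_C(S_b,S_c)=0\qquad\text{for every object }c\ne a\text{ of }C .
\end{equation}
This finishes the proof if $a\notin Q^r$.

Suppose that $a\in Q^r$. The one-dimensional space $Y(a)$ and the pairings
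$$Y(c)\otimes C(a,c)\longrightarrow Y(a)$$
define a morphism from $Y$ to the injective module $DC(a,-)$. It is bijective at $a$, and we claim that it is surjective. Let $C(a,c)\ne0$. Then $c-a\in\{0,1\}^r$, both $C(a,c)$ and $Y(c)$ are one-dimensional, and the pairing is a tensor product of $r$ one-variable pairings. If $c_i=a_i$, the $i$-th pairing is composition with an identity. If $c_i=a_i+1$, it is composition with the isomorphism of Lemma \ref{degrees}(c). So the pairing is nonzero, and the claim follows.

We obtain an exact sequence
$$0\to Y'\to Y\to DC(a,-)\to0$$
with $Y'(a)=0$. The functor $\Ext^r_C(S_b,-)$ vanishes on $Y'$ by \eqref{Ext}, and on the injective module because $r\ge1$. Hence it vanishes on $Y$.
\end{proof}

\section{The shape of a tilting object}\label{sec: shape}

This section proves Theorem \ref{Thm C}. Throughout, all weights are at least $3$, and
$$T=T_1\oplus\dots\oplus T_\mu,\qquad T_t=K(\gamma_t),\quad\gamma_t\in\Gamma,$$
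is a basic tilting object with endomorphism algebra $A$.

\subsection{Lifting to the lattice}
We use the well-known construction of derivations from cocycles on a quiver; see \cite{AP}.

\begin{proposition}\label{lift}
There are $\gamma_0\in\Gamma$ and $g_1,\dots,g_\mu\in\Z^n$ such that $\gamma_t=\gamma_0+\vy(g_t)$ for all $t$, and
$$\Hom(T_s,T_t)\ne0\iff g_t-g_s\in\{0,1\}^n .$$
\end{proposition}
\begin{proof}
Whenever $\Hom(T_s,T_t)\ne0$, write $\gamma_t-\gamma_s=\vy(\epsilon(s,t))$ with $\epsilon(s,t)\in\{0,1\}^n$. This vector is zero only for $s=t$. If a composite $T_s\to T_t\to T_w$ is nonzero, then by \eqref{Gamma} the $i$-th entry of $\epsilon(s,t)+\epsilon(t,w)-\epsilon(s,w)$ is divisible by $p_i\ge3$. This entry lies between $-1$ and $2$, so
\begin{equation}\label{cocycle}
\epsilon(s,w)=\epsilon(s,t)+\epsilon(t,w).
\end{equation}
Form a two-dimensional cell complex $\Delta$ with vertices $1,\dots,\mu$. It has an oriented edge $(s,t)$ whenever $s\ne t$ and $\Hom(T_s,T_t)\ne0$. It has a triangle $(s,t,w)$ whenever the composite along the edges $(s,t)$ and $(t,w)$ is nonzero. By \eqref{cocycle}, $\epsilon$ is a $1$-cocycle on $\Delta$ with values in $\Z^n$.

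Let $\omega$ be a $1$-cocycle on $\Delta$ with values in $\kk$, and put $\omega(t,t)=0$. Multiplying $\Hom(T_s,T_t)$ by $\omega(s,t)$ defines a derivation of $A$. By Corollary \ref{basic facts}(b), it is the commutator with some $z\in A$. It kills the idempotents $\mathrm{id}_{T_t}$, so $z\in\bigoplus_t\End(T_t)=\kk^\mu$. This means that $\omega$ is a coboundary.

Thus $H^1(\Delta,\kk)=0$. It follows that $H_1(\Delta,\Z)$ is finite, and hence $H^1(\Delta,\Z^n)=0$. So there are $g_t\in\Z^n$ with $g_t-g_s=\epsilon(s,t)$ on every edge. Since $\HH^0(A)=\kk$, the complex $\Delta$ is connected. Therefore $\gamma_t-\vy(g_t)$ is independent of $t$. The remaining implication follows from \eqref{Hom K}.
\end{proof}

\subsection{The morphisms between the summands}
After a shift we may assume that $\gamma_0=0$. Then $T=\bigoplus_{g\in\Sigma}K_g$ with $\Sigma:=\{g_1,\dots,g_\mu\}$.

\begin{theorem}\label{shape}
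\begin{itemize}
\item[(a)] $\gldim A\ge\sum_i(p_i-2)$.
\item[(b)] For each nonempty $I\subset\{1,\dots,n\}$ there are $g,h\in\Sigma$ such that $h-g$ lies in $\{0,1\}^n$ and has exactly one nonzero coordinate in $I$.
\item[(c)] The differences of elements of $\Sigma$ generate the group $\Z^n$.
\end{itemize}
\end{theorem}
\begin{proof}
Choose a finite interval $Q$ with $\Sigma\subset Q^n$, and use the notation of Subsection \ref{directed}. Let $\cA$ be the full subcategory of $\cD_1\otimes\dots\otimes\cD_n$ on $\Sigma$.

\emph{Step 1}: The dg functor $\cA\to\cM$, $g\mapsto K_g$, satisfies the hypothesis of (D1). If $g\le h$, the map $\cA(g,h)\to\cM(K_g,K_h)$ is a quasi-isomorphism by Lemma \ref{degrees}(a) and \eqref{Kunneth}. If $g\not\le h$, its source is zero, and its target is acyclic by Proposition \ref{lift} because $T$ is tilting. Finally, $T$ generates $\cT$.

\emph{Step 2}: We prove (a). Put $j_i=p_i-2$, $\vx=\sum_ij_i\vx_i$ and $m=\sum_ij_i$. By Step 1 and Proposition \ref{nonvanishing}, the morphism $\prod_iX_i^{j_i}:\cA\to M_{\vx}$ is nonzero in $\DDD(\cA^e)$. It factors through the sub-bimodule $\bigotimes_iN_i^{j_i}$, whose cohomology lies in degrees $\le-m$. The projection of $\cA$ onto $H^0\cA$ is a quasi-isomorphism, so $\DDD(\cA^e)\simeq\DDD(A^e)$. Thus there is a nonzero morphism from the bimodule $A$ to a complex with cohomology in degrees $\le-m$. Hence $A$ has projective dimension at least $m$ as a bimodule. This projective dimension equals $\gldim A$ \cite[Lemma 1.5]{Ha}.

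\emph{Step 3}: We show that
\begin{equation}\label{lower bound}
H^jM_{\vs}(K_g,K_h)=0\qquad\text{for }g,h\in\Sigma\text{ and }j<-n .
\end{equation}
Since $\vs=n\ve-\vy(\one)$, this space is $\Hom(K_{g+\one},K_h[n+j])$. Replacing $\epsilon$ by $\one-\epsilon$ in \eqref{Hom K} shows that, for all $g,h\in\Sigma$ and $m\in\Z$,
$$\Hom(K_h,K_{g+\one}[m])\ne0\iff\Hom(K_g,K_h[-m])\ne0 .$$
The right-hand side forces $m=0$. So the fully faithful functor $\RHom(T,-)$ sends $K_{g+\one}$ to an $A$-module placed in degree zero. The same holds for $K_h$. Modules have no negative extensions, which proves \eqref{lower bound}.

\emph{Step 4}: We prove (b). Renumber the variables so that $I=\{1,\dots,r\}$, and suppose that (b) fails. Let $\cA'$ be the full subcategory of $\cC\otimes\cD_{r+1}\otimes\dots\otimes\cD_n$ on $\Sigma$. Then $\cA'(g,h)=\cA(g,h)$, unless the first $r$ coordinates of $h-g$ form a unit vector. In that case $\cA'(g,h)=0$. Moreover $h-g\notin\{0,1\}^n$ by our assumption, so $\cA(g,h)$ is acyclic by Step 1 and Proposition \ref{lift}. Hence $\cA'\to\cM$ also satisfies the hypothesis of (D1). As all weights are at least $3$, Proposition \ref{nonvanishing} shows that
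$$\theta:=X_1\cdots X_n:\cA'\longrightarrow M_{\vs}$$
is nonzero in $\DDD(\cA'^e)$.

On the other hand, $\theta$ is obtained by restricting to $\cA'$ the tensor product of the morphisms
$$X_1\cdots X_r:\cC\to N\qquad\text{and}\qquad X_i:\cD_i\to N_i^1\quad(r<i\le n),$$
and composing with the inclusion into $M_{\vs}$. Tensor products over $\kk$ and restriction preserve quasi-isomorphisms. So by Proposition \ref{key}, $\theta$ factors in $\DDD(\cA'^e)$ through
$$(\tau_{<-r}N)\otimes N_{r+1}^1\otimes\dots\otimes N_n^1 .$$
By Lemma \ref{degrees}(b), this bimodule has cohomology in degrees $<-r-(n-r)=-n$. Now \eqref{lower bound} and (D2) give $\theta=0$, a contradiction.

\emph{Step 5}: We prove (c). Let $V\subset\Z^n$ be the subgroup generated by the differences, and let $I:=\{i\mid\one_i\notin V\}$. If $I\ne\emptyset$, then (b) gives an element of $V$ which is the sum of one $\one_i$ with $i\in I$ and some $\one_j$ with $j\notin I$. Then $\one_i\in V$, which is absurd. So $V=\Z^n$.
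\end{proof}

For $I=\{1,\dots,n\}$, part (b) gives $g,h\in\Sigma$ with $h=g+\one_i$, so that $K_g\simeq K_h(\vx_i)[-1]$. Together with Propositions \ref{lift} and \ref{box}, this completes the proof of Theorem \ref{Thm C}.

\section{Tilting objects in an orbit}\label{sec: orbits}

We return to arbitrary weights. First we show that only the orbit of the residue field can contain the summands of a tilting object.

\begin{proposition}\label{rank}
If some direct sum of objects $U^{\vell}(\gamma)$ with $\gamma\in\Gamma$ is tilting, then $\ell_i\in\{1,p_i-1\}$ for all $i$.
\end{proposition}
\begin{proof}
Let $T_t=U^{\vell}(\gamma_t)$, $1\le t\le\mu$, be the pairwise non-isomorphic summands, where $\mu=\prod_i(p_i-1)$ by Corollary \ref{basic facts}(b). We use the notation of Lemma \ref{Hom} and must show that every $q_i$ equals $1$.

Define a homomorphism $\varphi:\Gamma\to\mathbb Q$ by $\varphi(\ve)=1$ and $\varphi(\vx_i)=2/p_i$. It is non-negative on $\Omega_i$. It vanishes there only at $0$ and, when $2\ell_i=p_i$, at $\ve-\ell_i\vx_i$. Shifting by the latter element fixes $U^{\vell}$, by \eqref{swap}. Hence $\Hom(T_s,T_t)\ne0$ with $s\ne t$ implies $\varphi(\gamma_s)<\varphi(\gamma_t)$. Number the summands so that $\varphi(\gamma_t)$ is non-decreasing. Then $\Hom(T_s,T_t[m])=0$ for $s>t$ and all $m$.

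Let $(c_{t,i})_i\in\prod_i\Z/p_i\Z$ be the class of $\gamma_t$ under \eqref{Gamma}. By Lemma \ref{Hom}, for each pair $s>t$ there is an $i$ with
\begin{equation}\label{separation}
c_{t,i}-c_{s,i}\notin\{-q_i,\dots,q_i-1\}\pmod{p_i}.
\end{equation}
Let $\zeta_i\in\mathbb C$ be a primitive $p_i$-th root of unity, and put
$$f_i(z):=\begin{cases}1-z^{-1}&\text{if }q_i=1,\\ z^{-1}(z-1)(z-\zeta_i)&\text{if }q_i\ge2.\end{cases}$$
Let $b_i:\Z/p_i\Z\to\mathbb C$ record the coefficients of $f_i$. It is supported in $\{-q_i,\dots,q_i-1\}$, and $b_i(0)\ne0$ because $q_i\ge2$ implies $\zeta_i\ne-1$. The circulant matrix $B_i=(b_i(c'-c))_{c,c'}$ has eigenvalues $f_i(\zeta_i^j)$. So its rank is $p_i-1$ if $q_i=1$, and $p_i-2$ if $q_i\ge2$.

By \eqref{separation}, the $\mu\times\mu$ matrix $\big(\prod_ib_i(c_{t,i}-c_{s,i})\big)_{s,t}$ is triangular, and its diagonal entries are nonzero. It is formed from rows and columns of $B_1\otimes\dots\otimes B_n$. Hence $\mu\le\prod_i\operatorname{rank}B_i$, which forces $q_i=1$ for all $i$.
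\end{proof}

\begin{theorem}\label{orbit theorem}
For a subgroup $G$ of $\Gamma$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a full strong exceptional sequence of objects $U^{\vell}(\gamma)$ with $\gamma\in G$.
\item[(b)] Some direct sum of objects $U^{\vell}(\gamma)$ with $\gamma\in G$ is tilting.
\item[(c)] $\ell_i\in\{1,p_i-1\}$ and $\vy_i\in G+\Gamma^0$ for all $i$.
\end{itemize}
\end{theorem}
\begin{proof}
If every $\ell_i$ is $1$ or $p_i-1$, then $U^{\vell}$ is a shift of $K$ by \eqref{swap}. By Proposition \ref{rank}, each of the three conditions implies this. As (a) and (b) are invariant under shifts, we may assume that $U^{\vell}=K$.

The implication (a)$\Rightarrow$(b) is trivial. Under (c), every $K_g$ is isomorphic to some $K(\gamma)$ with $\gamma\in G$, by \eqref{stabilizer}. So (a) follows from Proposition \ref{box}.

Assume (b), and let $\bigoplus_tK(\gamma_t)$ be a basic tilting object with $\gamma_t\in G$. Number the weights so that $p_i\ge3$ exactly for $i\le n'$. For $i>n'$ we have $\vy_i\in\Gamma^0$, so we may assume that $n'\ge1$. By Lemma \ref{Knorrer} and \eqref{stabilizer}, there are $\gamma_t'\in\Gamma'\cap(\gamma_t+\Gamma^0)$ such that $\bigoplus_tK'(\gamma_t')$ is a basic tilting object of $\cT'$. By Proposition \ref{lift} and Theorem \ref{shape}(c), the differences $\gamma'_t-\gamma'_s$ generate the subgroup $\langle\vy_1,\dots,\vy_{n'}\rangle$. These differences lie in $G+\Gamma^0$, which proves (c).
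\end{proof}

\begin{corollary}\label{answer}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] There is a full strong exceptional sequence of objects $\rho(\kk)(\vx)$, $\vx\in\LL$.
\item[(b)] Some direct sum of objects $\rho(\kk)(\vx)$, $\vx\in\LL$, is tilting.
\item[(c)] Some weight equals $2$.
\end{itemize}
\end{corollary}
\begin{proof}
Apply Theorem \ref{orbit theorem} with $\vell=\vs$ and $G=\LL$. Recall that $\LL$ has index two in $\Gamma$ and contains no $\vy_i$. So $\LL+\Gamma^0$ is $\Gamma$ if some weight equals $2$, and is $\LL$ otherwise.
\end{proof}

\section{Examples and applications}\label{sec: examples}

\subsection{Auslander bundles}
Let $n=3$, and let $\mathbb X$ be the weighted projective line of type $(p_1,p_2,p_3)$. Taking graded global sections identifies the stable category $\underline{\mathsf{vect}}\,\mathbb X$ of vector bundles with $\sCM$ \cite{KLM}. The \emph{Auslander bundles} are the degree shifts of the middle term $E$ of the almost split sequence
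$$0\to\mathcal O(\vc-\vs)\to E\to\mathcal O\to0 .$$

\begin{corollary}
The category $\underline{\mathsf{vect}}\,\mathbb X$ has a tilting object consisting of Auslander bundles if and only if one of the three weights equals $2$.
\end{corollary}
\begin{proof}
A morphism from a line bundle to $\mathcal O$ lifts to $E$ exactly when it is not an isomorphism. So the module of sections of $E$ is an extension of the graded maximal ideal of $R$ by a free module. Hence $E$ corresponds to $\rho(\kk)[-1]$, and Corollary \ref{answer} applies.
\end{proof}

The `if' part is the theorem of Dong and Ruan \cite{DR}.

\subsection{Two examples}
The first example shows that Corollary \ref{answer} becomes false if one drops the word `strong', or replaces `tilting' by `silting'.

\begin{example}
Take arbitrary weights, and let $0\le g_i\le p_i-2$. The objects
$$E_g:=K_g[\,|g|\,]=\rho(\kk)\Big(|g|\,\vc-\sum_ig_i\vx_i\Big)$$
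are degree shifts of $\rho(\kk)$. By Proposition \ref{box} they form a full exceptional sequence, and $\Hom(E_g,E_h[m])\ne0$ implies $m=|g|-|h|\le0$. So their sum is a silting object.
\end{example}

The second example shows that the set $\Sigma$ in Theorem \ref{Thm C} can be far from a box, and that the bound on the global dimension can be strict. We do not attempt to list all sets $\Sigma$ that occur.

\begin{example}
Let $(p_1,p_2)=(3,4)$ and
$$\Sigma=\{(0,0),\ (1,1),\ (2,1),\ (2,2),\ (3,2),\ (4,3)\}.$$
A difference of two elements of $\Sigma$ lies in $\{0,1\}^2+(3\Z\times4\Z)$ only if it lies in $\{0,1\}^2$. So $T=\bigoplus_{g\in\Sigma}K_g$ satisfies $\Hom(T,T[m])=0$ for $m\ne0$.

To see that $T$ generates, work in $\Z/3\Z\times\Z/4\Z$ and apply \eqref{line} successively. We obtain the rows $g_2=1$ and $g_2=2$, then the column $g_1=0$, then the row $g_2=3$, and finally every column. Thus $T$ is tilting.

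Number the elements of $\Sigma$ from $1$ to $6$ in the order listed. Then $\End(T)$ is the Nakayama algebra with quiver $1\to2\to\dots\to6$ in which the paths from $1$ to $3$, from $2$ to $5$ and from $4$ to $6$ are zero. Its global dimension is $4$, whereas $\sum_i(p_i-2)=3$.
\end{example}

\end{document}
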